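\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Large solutions to the Boussinesq system]{Asymptotic Behavior of Large Solutions to the Viscous Boussinesq System in $\R^3$ and $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of the kinetic energy of weak solutions, of any size, to the viscous Boussinesq system in $\R^3$. The energy grows like $t^{1/2}$ if the total heat is not zero. It tends to zero if the total heat is zero and the temperature has a first moment. Both facts were known under smallness conditions. We construct a self-similar solution for every value of the total heat, and prove that it attracts all solutions with the same total heat when that value is small. In $\R^2$ the decay statement is false, even for small data.
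\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large time behavior of solutions to the viscous Boussinesq system:
\begin{equation}\label{B}
\begin{split}
u_t+u\cdot\nabla u+\nabla p&=\nu\Delta u+\theta e_n,\\
\theta_t+u\cdot\nabla\theta&=\Delta\theta,\\
\nabla\cdot u&=0.
\end{split}
\end{equation}
The system is posed in $\R^n\times(0,\infty)$, with $n=3$ unless we say otherwise. The unknowns are the velocity $u$, the pressure $p$ and the deviation $\theta$ of the temperature from its ambient value. The vector $e_n$ points upward. The thermal diffusivity and the buoyancy coefficient have been scaled to one, and $\nu>0$ is arbitrary. The initial data satisfy
\begin{equation}\label{data}
u_0\in L^2(\R^n),\qquad \nabla\cdot u_0=0,\qquad \theta_0\in L^1(\R^n)\cap L^2(\R^n).
\end{equation}
The total heat, which is conserved, is denoted by
$$
m=\int_{\R^n}\theta_0\,dx.
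$$

We write $\|\cdot\|_p$ for the $L^p$ norm. A \emph{Leray solution} is a distributional solution with data \eqref{data} such that $u$ and $\theta$ belong to $C_w([0,T];L^2)\cap L^2(0,T;H^1)$ for every $T$, and
\begin{equation}\label{energy}
\|u(t)\|_2^2+2\nu\int_s^t\|\nabla u\|_2^2\,d\sigma\le\|u(s)\|_2^2+2\int_s^t\!\!\int_{\R^n}\theta u_n\,dx\,d\sigma
\end{equation}
for $s=0$ and almost every $s>0$, and for all $t>s$. The classical scheme of Leray \cite{Le} produces such a solution for all data \eqref{data}; see \cite{CD,BS} for weak solutions of \eqref{B}. Our results hold for every Leray solution, however it is constructed.

System \eqref{B} is the basic model of thermal convection. Buoyancy does work on the fluid, so the kinetic energy need not decrease. Brandolese and Schonbek \cite{BS} constructed weak solutions in $\R^3$ with $\|u(t)\|_2^2=O(t^{1/2})$, and discovered the following alternative. If $m\neq0$, the energy of suitably small and localized strong solutions really grows like $t^{1/2}$; a shorter proof, also for small data, is in \cite{BM}. If $m=0$, $|x|\theta_0\in L^1$ and $\|\theta_0\|_1$ is smaller than an absolute constant, the energy tends to zero.

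To our knowledge it has remained open whether this alternative holds for large data. The obstacle is that the scaling
$$
u\mapsto\lambda u(\lambda x,\lambda^2t),\qquad \theta\mapsto\lambda^3\theta(\lambda x,\lambda^2t)
$$
preserves both \eqref{B} and the norm of $\theta$ in $L^1(\R^3)$. Thus the known bounds do not make the nonlinear terms small at large times. Physically, warm fluid rises and cold fluid sinks, and one must decide whether they cancel before they separate.

Self-similar solutions issuing from a point source of heat were studied by Morton \cite{Mo}, through an expansion for weak sources. Small self-similar solutions are treated in \cite{KP}. Large ones are known for the Navier--Stokes equations \cite{JS,BT}, and for a Boussinesq system with Newtonian gravity, which has a different scaling \cite{BK}.

We take our plan from the work of Dai, Qing and Schonbek \cite{DQS} on small solutions of a liquid crystal system. They first obtain the $L^p$ decay of the transported field, by estimates in which the transport term drops out. They then treat this field as a force whose Fourier transform is $O(|\xi|)$, and apply the Fourier splitting method of \cite{Sch} (see also \cite{Wi}). The same two tools are used in \cite{BS}. To reach large data we insert a step between them. The first step bounds $\|u\|_2$ by a large multiple of $t^{1/4}$, which is scale invariant. We put this bound back into the temperature equation, and show that it forces warm and cold fluid to cancel at a definite rate on every interval $[T,3T]$. Hence $\|\theta(t)\|_1\to|m|$, and the size of the data is forgotten.

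The cancellation rests on the logarithmic estimate of Nash \cite{Na,FS}; see \cite{Os,QX} for Nash's method with singular divergence free drifts. The $L^1$ norm plays a similar role for the planar vorticity equation in \cite{GW}, where the drift obeys pointwise bounds. No such bounds are available for Leray solutions in $\R^3$.

The solutions that serve as asymptotic profiles are constructed in the appendix.

\begin{Theorem}\label{exist}
For every $m\in\R$, system \eqref{B} has a smooth solution in $\R^3\times(0,\infty)$ of the form
\begin{equation}\label{ss}
\bar u(x,t)=t^{-1/2}U(x/\sqrt t),\qquad \bar\theta(x,t)=t^{-3/2}\Theta(x/\sqrt t),
\end{equation}
where $\Theta$ does not change sign, $\int\Theta\,dx=m$, and
\begin{equation}\label{ssbound}
\|U\|_{H^1}+\|\Theta\|_{H^1}+\|\Theta\|_\infty\le C|m|.
\end{equation}
The constant $C$ depends only on $\nu$.
\end{Theorem}

The main result of the paper is the following.

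\begin{Theorem}\label{main}
There are positive constants $c$, $C$ and $m_*$, depending only on $\nu$, such that every Leray solution in $\R^3$ has the following properties.

{\rm(a)} As $t\to\infty$ we have $\|\theta(t)\|_1\to|m|$, and
\begin{equation}\label{growth}
\frac{c\,m^2}{(1+|m|)^3}\le\liminf_{t\to\infty}\frac{\|u(t)\|_2^2}{t^{1/2}}\le\limsup_{t\to\infty}\frac{\|u(t)\|_2^2}{t^{1/2}}\le Cm^2.
\end{equation}

{\rm(b)} If $|m|\le m_*$, the solution is smooth for large $t$, and
\begin{equation}\label{conv}
t^{-1/4}\|u(t)-\bar u(t)\|_2+\|\theta(t)-\bar\theta(t)\|_1+t^{3/4}\|\theta(t)-\bar\theta(t)\|_2\to0.
\end{equation}

{\rm(c)} If $m=0$ and $|x|\theta_0\in L^1$, then $\|u(t)\|_2\to0$ and
\begin{equation}\label{thetadecay}
\|\theta(t)\|_p=O\big(t^{-\frac12-\frac32(1-\frac1p)}\big),\qquad 1\le p\le\infty.
\end{equation}
If also $u_0\in L^{3/2}$, then $\|u(t)\|_2^2=O(t^{-1/2})$.
\end{Theorem}

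No norm of the data is assumed to be small. In particular, when $|x|\theta_0\in L^1$, the kinetic energy is bounded if and only if $m=0$. The $L^2$ rates in (c) are optimal by Proposition \ref{sharp}. In the plane the answer is different.

\begin{Theorem}\label{plane}
Let $(u,\theta)$ be a Leray solution in $\R^2$.

{\rm(a)} If $m\ne0$, then $\liminf_{t\to\infty}t^{-1/2}\sup_{s\le t}\|u(s)\|_2^2>0$.

{\rm(b)} Let $(1+|x|)^3\theta_0\in L^2$. If $\|u(t)\|_2$ is bounded, then it tends to zero, $m=0$, and
\begin{equation}\label{balance}
\frac12\|u_0\|_2^2-\int_{\R^2}x_2\theta_0\,dx=\nu\int_0^\infty\|\nabla u\|_2^2\,dt.
\end{equation}
Consequently $\|u(t)\|_2$ is unbounded whenever $(u_0,\theta_0)\neq(0,0)$ and $\int x_2\theta_0\,dx\ge\frac12\|u_0\|_2^2$.
\end{Theorem}

For instance, take $u_0=0$ and a nonzero $\theta_0$ with $\hat\theta_0\in C_c^\infty(\R^2\setminus\{0\})$. The solution of the linearized system decays exponentially. The true energy is unbounded, however small $\theta_0$ is.

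Section 2 contains the estimates for the temperature. In Section 3 we deduce the behavior of the velocity and prove Theorem \ref{main}. Section 4 treats the plane, and the appendix proves Theorem \ref{exist}. Throughout, $C$ and $c$ depend only on $\nu$, while $K$ and $K_1$ may depend on the solution. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\la x\ra=(1+|x|^2)^{1/2}$.

\section{Convergence of the temperature}

In this section we study the linear problem
\begin{equation}\label{lin}
g_t+b\cdot\nabla g=\Delta g,\qquad g(s)=f,
\end{equation}
where $s\ge0$ and the drift $b$ is divergence free and weakly continuous in time with values in $L^2$. We then take $b=u$. We first recall three classical inequalities, those of Nash, Ladyzhenskaya and Poincar\'e.

\begin{Proposition}\label{ineq}
For $w\in H^1(\R^n)\cap L^1(\R^n)$ we have $\|w\|_2^{1+2/n}\le C\|\nabla w\|_2\|w\|_1^{2/n}$. For $w\in H^1(\R^2)$ we have $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$. For the probability measure $d\mu=\pi^{-3/2}e^{-|x|^2}dx$ on $\R^3$ and $w\in H^1(d\mu)$,
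$$
\int\Big(w-\int w\,d\mu\Big)^2d\mu\le\frac12\int|\nabla w|^2d\mu.
$$
\end{Proposition}

\subsection{Uniform estimates in $L^p$}

The estimates below are standard for smooth drifts. We check that they hold for every weak solution.

\begin{Lemma}\label{linear}
Let $n\in\{2,3\}$ and $f\in L^1\cap L^2$. Problem \eqref{lin} has exactly one solution $g(t)=S(t,s)f$ that belongs to $C_w([s,T];L^2)\cap L^2(s,T;H^1)$ for all $T$. It is nonnegative if $f$ is, and
\begin{gather}
\int g(t)\,dx=\int f\,dx,\qquad\|g(t)\|_1\le\|f\|_1,\qquad\|g(t)\|_2\le\|f\|_2,\label{contr}\\
\|g(t)\|_p\le C(t-s)^{-\frac n2(1-\frac1p)}\|f\|_1,\qquad1\le p\le\infty.\label{nash}
\end{gather}
With $\rho(x,t)=(1+t+|x|^2)^{1/2}$ we also have
\begin{equation}\label{moment}
\int\rho(t)|g(t)|\,dx\le\int\rho(s)|f|\,dx+\int_s^t\Big(\frac{4\|g\|_1}{\sqrt{1+\sigma}}+\|b\|_2\|g\|_2\Big)d\sigma.
\end{equation}
\end{Lemma}

\begin{proof}
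First replace $b$ by a mollification in $x$. The $L^1$ norm of the solution does not increase, and the drift drops out of the energy identity. Nash's inequality gives
$$
\frac d{dt}\|g\|_2^2=-2\|\nabla g\|_2^2\le-c\|f\|_1^{-4/n}\|g\|_2^{2+4/n},
$$
which proves \eqref{nash} for $p=2$. The adjoint equation has the same form. Duality and composition therefore give $p=\infty$, and interpolation gives the other $p$. When the mollification is removed, a subsequence converges weakly in $L^2(s,T;H^1)$, and weakly in $L^2$ at each time. The limit solves \eqref{lin} and satisfies \eqref{nash} and the $L^2$ bound in \eqref{contr}.

Now let $g$ be any solution in the stated class. Then $b\cdot\nabla g\in L^1(\R^n\times(s,T))$. Let $\beta\in C^2(\R)$ have bounded first and second derivatives, and let $\varphi$ be smooth with compact support in $x$. Mollify the equation in $x$, multiply by $\beta'(g_\e)\varphi$, and let $\e\to0$. Since $(b\cdot\nabla g)_\e\to b\cdot\nabla g$ in $L^1$, we get, for all $s\le t_1<t_2$,
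\begin{equation}\label{renorm}
\begin{split}
\Big[\int\beta(g)\varphi\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\Big(&\beta(g)\varphi_t-\nabla\beta(g)\cdot(\nabla\varphi+b\varphi)\\
&-\beta''(g)|\nabla g|^2\varphi\Big)dx\,dt.
\end{split}
\end{equation}
Take $\beta(z)=(z^2+\delta^2)^{1/2}-\delta$ and $\varphi\ge0$, integrate by parts, and let $\delta\to0$:
\begin{equation}\label{kato}
\Big[\int|g|\varphi\,dx\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int|g|(\varphi_t+\Delta\varphi+b\cdot\nabla\varphi)\,dx\,dt.
\end{equation}
For a standard cutoff $\varphi=\chi(x/R)$, the inner integral on the right is at most $C(R^{n/2-2}+R^{-1}\|b\|_2)\|g\|_2$. Letting $R\to\infty$ gives $\|g(t)\|_1\le\|f\|_1$, and hence uniqueness. The same cutoff in \eqref{lin} shows that $\int g\,dx$ is conserved. If $f\ge0$, then $\|g(t)\|_1\le\int g(t)\,dx$, so $g\ge0$.

Finally, the bounded weight $\rho_L=L(1-e^{-\rho/L})$ satisfies $|\nabla\rho_L|\le1$ and $(\partial_t+\Delta)\rho_L\le4(1+t)^{-1/2}$. Take $\varphi=\chi(x/R)\rho_L$ in \eqref{kato}, and let $R\to\infty$ and then $L\to\infty$. This gives \eqref{moment}.
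\end{proof}

By uniqueness, the temperature of a Leray solution satisfies $\theta(t)=S(t,s)\theta(s)$ with $b=u$. By \eqref{energy}, the function $Y(t)=\|u_0\|_2^2+2\int_0^t\|\theta\|_2\|u\|_2\,ds$ satisfies $Y'\le2\|\theta\|_2Y^{1/2}$. Therefore
\begin{equation}\label{ubound}
\|u(t)\|_2^2+2\nu\int_0^t\|\nabla u\|_2^2\,ds\le\Big(\|u_0\|_2+\int_0^t\|\theta\|_2\,ds\Big)^2.
\end{equation}
For $n=3$ we recover the bounds of \cite{BS}:
\begin{equation}\label{critical}
\|\theta(t)\|_2\le K(1+t)^{-3/4},\qquad\|u(t)\|_2\le K(1+t)^{1/4}.
\end{equation}

\subsection{Convergence of the $L^1$ norm}

Let $n=3$. We show that a drift which obeys the second bound in \eqref{critical} cannot keep two densities apart.

\begin{Lemma}\label{overlap}
For all $M,R\ge1$ there is $\kappa=\kappa(M,R)>0$ with the following property. Let $T>0$ and $\|b(t)\|_2\le MT^{1/4}$ on $[T,3T]$. Let $f_1,f_2\in L^2$ be probability densities supported in $\{|x|\le R\sqrt T\}$. Then
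$$
\|S(3T,T)(f_1-f_2)\|_1\le2-\kappa.
$$
\end{Lemma}

\begin{proof}
The drift $\sqrt T\,b(\sqrt Tx,Tt)$ has $L^2$ norm at most $M$ on $[1,3]$, so we may assume $T=1$. Let $g(t)=S(t,1)f_i$. All constants in this proof depend only on $M$ and $R$.

By \eqref{nash}, $\|g(t)\|_2\le C(t-1)^{-3/4}$, which is integrable on $(1,3)$. So \eqref{moment} gives $R_1\ge1$ such that $\int|x|g(t)\,dx\le R_1/2$ for $t\le3$. At least half of the mass of $g(t)$ then lies in $B_{R_1}$. Put
$$
\eta=\frac1{4|B_{R_1}|},\qquad D_t=\{x\in B_{R_1}:g(x,t)\ge\eta\}.
$$
We have $\frac14\le\int_{D_t}g\,dx\le|D_t|^{1/2}\|g(t)\|_2$. Hence there is $q>0$ such that
\begin{equation}\label{Dt}
\mu(D_t)\ge q\qquad\text{for }2\le t\le3.
\end{equation}

Following Nash, let $0<\delta\le1$, $w=\log(g+\delta)$ and $\mathcal G(t)=\int w\,d\mu$. Since $g\ge0$, we may use \eqref{renorm} with $\beta(z)=\log(z+\delta)$ for $z\ge0$. After removing a cutoff we may take $\varphi$ to be the density of $\mu$. Thus $\mathcal G$ is absolutely continuous, and
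\begin{align*}
\mathcal G'&=\int|\nabla w|^2d\mu+\int(2x-b)\cdot\nabla w\,d\mu\\
&\ge\frac12\int|\nabla w|^2d\mu-\frac12\int|2x-b|^2d\mu\ \ge\ \int(w-\mathcal G)^2d\mu-A,
\end{align*}
with $A=6+M^2$. Only the $L^2$ norm of the drift has been used.

Set $y=\log\eta-\mathcal G$. On $D_t$ we have $w-\mathcal G\ge y$, so \eqref{Dt} yields
$$
y'\le A-q\,y_+^2\qquad\text{on }[2,3].
$$
The function $(A/q)^{1/2}+1/(q(t-2))$ is a supersolution which is infinite at $t=2$. Hence $y(3)\le(A/q)^{1/2}+1/q$. Also $w_+\le g$, so $\int w_+\,d\mu\le1$. It follows that
$$
\int w_-(3)\,d\mu\le1-\log\eta+(A/q)^{1/2}+1/q=:A_1,
$$
and $A_1$ does not depend on $\delta$.

Choose $\delta=\frac12e^{-4A_1}$. Where $g(3)<\delta$ we have $w_-(3)>4A_1$, so this set has $\mu$-measure at most $\frac14$. Therefore both $g_1=S(3,1)f_1$ and $g_2=S(3,1)f_2$ are at least $\delta$ on a set of $\mu$-measure at least $\frac12$. Its Lebesgue measure is also at least $\frac12$, and
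$$
\|g_1-g_2\|_1=2-2\int\min(g_1,g_2)\,dx\le2-\delta.
$$
The lemma holds with $\kappa=\delta$.
\end{proof}

\begin{Theorem}\label{L1}
Assume $\|b(t)\|_2\le K(1+t)^{1/4}$ for all $t\ge0$. Then for every $f\in L^1(\R^3)\cap L^2(\R^3)$,
$$
\lim_{t\to\infty}\|S(t,0)f\|_1=\Big|\int f\,dx\Big|.
$$
\end{Theorem}

\begin{proof}
Let $g(t)=S(t,0)f$. By \eqref{contr} the limit $\ell$ exists and $\ell\ge|\int f\,dx|$. Both quantities are Lipschitz functions of $f$ in the $L^1$ norm, so we may assume that $f$ has compact support. Since $\|b\|_2\|g\|_2=O(t^{-1/2})$, inequality \eqref{moment} gives
$$
\int|x||g(T)|\,dx\le K_1\sqrt T\qquad\text{for }T\ge1.
$$

Suppose that $\ell-|\int f\,dx|=4\alpha>0$. The positive and negative parts $g_\pm(T)$ then have mass at least $2\alpha$ each. With $R=1+K_1/\alpha$, each has mass at least $\alpha$ in $B_{R\sqrt T}$. Normalizing their restrictions to this ball, we obtain probability densities $f_1,f_2$ with $\alpha f_1\le g_+(T)$ and $\alpha f_2\le g_-(T)$. Thus
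$$
g(T)=\alpha(f_1-f_2)+r,\qquad\|r\|_1=\|g(T)\|_1-2\alpha.
$$
Apply Lemma \ref{overlap}, with $M=1+2K$, to the first term and \eqref{contr} to the second. We find
$$
\|g(3T)\|_1\le\|g(T)\|_1-\alpha\kappa\qquad\text{for all }T\ge1,
$$
where $\kappa$ is independent of $T$. Letting $T\to\infty$ gives a contradiction.
\end{proof}

\begin{Corollary}\label{forget}
Every Leray solution in $\R^3$ satisfies $\|\theta(t)\|_1\to|m|$ and
\begin{gather*}
\limsup_{t\to\infty}t^{3/4}\|\theta(t)\|_2\le C|m|,\\
\limsup_{t\to\infty}t^{-1/2}\Big(\|u(t)\|_2^2+2\nu\int_0^t\|\nabla u\|_2^2\,ds\Big)\le Cm^2.
\end{gather*}
\end{Corollary}

\begin{proof}
Theorem \ref{L1} applies because of \eqref{critical}. By \eqref{nash},
\begin{equation}\label{half}
\|\theta(t)\|_p\le Ct^{-\frac32(1-\frac1p)}\|\theta(t/2)\|_1.
\end{equation}
Take $p=2$ and insert the result in \eqref{ubound}.
\end{proof}

\subsection{Decay of $\theta$ when the total heat is zero}

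\begin{Theorem}\label{zero}
Let $m=0$ and $|x|\theta_0\in L^1$. Then \eqref{thetadecay} holds, $\|u(t)\|_2$ is bounded, $u\theta\in L^1(\R^3\times(0,\infty))$, and
\begin{equation}\label{thetahat}
|\hat\theta(\xi,t)|\le K|\xi|\qquad\text{for all }\xi\text{ and }t.
\end{equation}
\end{Theorem}

\begin{proof}
We use the integral equation
\begin{equation}\label{duh}
\theta(t)=e^{t\Delta}\theta_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}(u\theta)(s)\,ds.
\end{equation}
Since $\theta_0$ has mean zero, it gives
\begin{equation}\label{duh1}
\|\theta(t)\|_1\le Ct^{-1/2}\big\||x|\theta_0\big\|_1+C\int_0^t(t-s)^{-1/2}\|u\|_2\|\theta\|_2\,ds.
\end{equation}
Let $\e>0$. By Corollary \ref{forget} there is $T\ge1$ such that $\|u(s)\|_2\le\e s^{1/4}$ for $s\ge T$. Put $X(t)=\sup_{s\le t}(1+s)^{3/8}\|\theta(s)\|_1$. For $t\ge2T$, \eqref{half} and \eqref{duh1} yield
$$
\|\theta(t)\|_1\le Kt^{-1/2}+C\e X(t)\int_0^t(t-s)^{-1/2}s^{-7/8}ds\le Kt^{-1/2}+C\e X(t)t^{-3/8},
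$$
where $K$ depends on $T$. Hence $X(t)\le K+C\e X(t)$ for all $t$. Fixing $\e$ with $C\e\le\frac12$, we see that $X$ is bounded.

By \eqref{half}, $\|\theta(t)\|_2\le K(1+t)^{-9/8}$. This is integrable, so $\|u\|_2$ is bounded by \eqref{ubound}, and $\|u\|_2\|\theta\|_2\le K(1+t)^{-9/8}$. A second use of \eqref{duh1} gives $\|\theta(t)\|_1=O(t^{-1/2})$, and \eqref{half} gives \eqref{thetadecay}. Finally, by \eqref{duh},
$$
|\hat\theta(\xi,t)|\le|\xi|\,\big\||x|\theta_0\big\|_1+|\xi|\int_0^\infty\|u\theta\|_1\,ds,
$$
which is \eqref{thetahat}.
\end{proof}

\section{Growth and decay of velocity}

Let $z(t)=u(t)-e^{\nu t\Delta}u_0$, and let $P(\xi)$ be the orthogonal projection onto $\xi^\perp$. In either dimension the momentum equation gives
\begin{equation}\label{zhat}
\hat z(\xi,t)=\int_0^te^{-\nu(t-s)|\xi|^2}P(\xi)\Big[\hat\theta(\xi,s)e_n-i\,\widehat{u\otimes u}(\xi,s)\,\xi\Big]ds.
\end{equation}
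The second term in the bracket has modulus at most $|\xi|\|u(s)\|_2^2$.

\subsection{Growth of the energy}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{main}(a)]
After Corollary \ref{forget}, only the lower bound for $m\neq0$ remains. Choose $f\in L^2$ with compact support, $\int f\,dx=m$ and $\|\theta_0-f\|_1\le|m|/4$. Let $g(t)=S(t,0)f$, with drift $u$. By \eqref{contr},
\begin{equation}\label{near}
|\hat\theta(\xi,s)-m|\le\frac{|m|}4+|\xi|\int|x||g(s)|\,dx.
\end{equation}
Theorem \ref{L1} and \eqref{nash} give $\|g(t)\|_1\le2|m|$ and $\|g(t)\|_2\le C|m|t^{-3/4}$ for large $t$. By \eqref{moment} and Corollary \ref{forget}, for large $t$,
$$
\sup_{s\le t}\int|x||g(s)|\,dx\le C|m|(1+|m|)\sqrt t,\qquad\int_0^t\|u\|_2^2\,ds\le Cm^2t^{3/2}.
$$
Let $\delta=c_0/(1+|m|)$, where $c_0\le1$ is small and depends only on $\nu$. Consider the set
$$
\Sigma(t)=\{\xi:\ |\xi|\le\delta t^{-1/2},\ |\xi_3|\le|\xi|/2\}.
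$$
On it we have $|P(\xi)e_3|\ge\frac12$, and $|\hat\theta(\xi,s)-m|\le|m|/2$ for all $s\le t$. Then \eqref{zhat} gives
$$
|\hat z(\xi,t)|\ge\frac{e^{-\nu}}4|m|t-C\delta m^2t\ge\frac{e^{-\nu}}8|m|t,\qquad\xi\in\Sigma(t).
$$
The measure of $\Sigma(t)$ is $c\delta^3t^{-3/2}$, so $\|z(t)\|_2^2\ge cm^2\delta^3t^{1/2}$. Since $\|u(t)-z(t)\|_2\le\|u_0\|_2$, the lower bound in \eqref{growth} follows.
\end{proof}

\subsection{Regularity and convergence to the self-similar solution}

We need the following classical result on the Navier--Stokes equations in $\R^3$.

\begin{Proposition}[\cite{Le,So}]\label{strong}
Let $F\in L^2(s,T;L^2)$ and let $w_0\in H^1$ be divergence free. The Navier--Stokes equations with force $F$ and $w(s)=w_0$ have a local solution $w\in C_tH^1\cap L_t^2H^2$. The function $Y=\|\nabla w\|_2^2$ satisfies $Y'\le C(Y^3+\|F\|_2^2)$, and $w$ can be continued in $[s,T]$ as long as $Y$ stays bounded. Any weak solution with the same data and force that satisfies the energy inequality from time $s$ coincides with $w$.
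\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $|m|\le m_*$ and let $T$ be large. By Corollary \ref{forget}, $\|\theta(t)\|_2\le Cm_*t^{-3/4}$ for $t\ge T$. The same corollary gives a time $s\in(T,2T)$ from which \eqref{energy} holds and at which $\|\nabla u(s)\|_2^2\le Cm_*^2T^{-1/2}$. Apply Proposition \ref{strong} with $w_0=u(s)$ and $F=\theta e_3$. The function $y(\tau)=T^{1/2}Y(T\tau)$ satisfies
$$
y'\le C(y^3+m_*^2),\qquad y(s/T)\le Cm_*^2.
$$
If $m_*$ is small, then $y\le1$ up to $\tau=4$. Thus $u$ is a strong solution on $[2T,4T]$ for every large $T$. Since $\theta$ is bounded for $t\ge1$, the usual parabolic bootstrap shows that $(u,\theta)$ is smooth for $t\ge T_0$, for some $T_0\ge1$.

Put $v=u-\bar u$ and $\vartheta=\theta-\bar\theta$. For $t\ge T_0$ they solve
\begin{align*}
v_t+u\cdot\nabla v+v\cdot\nabla\bar u+\nabla\pi&=\nu\Delta v+\vartheta e_3,\\
\vartheta_t+u\cdot\nabla\vartheta&=\Delta\vartheta-\nabla\cdot(v\bar\theta).
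\end{align*}
The functions $u,\bar u$ are locally bounded in time with values in $H^1$, so the energy identities for $v$ and $\vartheta$ hold. By \eqref{critical}, \eqref{contr} and \eqref{ssbound}, the numbers
$$
L_1=\limsup_{t\to\infty}\|\vartheta\|_1,\qquad L_2=\limsup_{t\to\infty}t^{3/4}\|\vartheta\|_2,\qquad L_3=\limsup_{t\to\infty}t^{-1/4}\|v\|_2
$$
are finite. We derive three inequalities between them.

First, $\|\bar u(t)\|_3=\|U\|_3\le C|m|$, so that
$$
\frac12\frac d{dt}\|v\|_2^2+\nu\|\nabla v\|_2^2\le C|m|\|\nabla v\|_2^2+\|\vartheta\|_2\|v\|_2.
$$
For small $m_*$ this gives $\|v(t)\|_2\le\|v(T_0)\|_2+\int_{T_0}^t\|\vartheta\|_2\,ds$. Hence $L_3\le4L_2$.

Second, $\frac d{dt}\|\vartheta\|_2^2+\|\nabla\vartheta\|_2^2\le\|\bar\theta\|_\infty^2\|v\|_2^2$. Splitting frequencies at $|\xi|^2=2/t$ gives $\|\nabla\vartheta\|_2^2\ge2t^{-1}\|\vartheta\|_2^2-Ct^{-5/2}\|\vartheta\|_1^2$. Therefore
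$$
\frac d{dt}\big(t^2\|\vartheta\|_2^2\big)\le Ct^{-1/2}\|\vartheta\|_1^2+Cm^2t^{-1}\|v\|_2^2,
$$
and $L_2\le C(L_1+|m|L_3)$.

Third, as in \eqref{duh1},
$$
\|\vartheta(t)\|_1\le\|e^{(t-T_0)\Delta}\vartheta(T_0)\|_1+C\int_{T_0}^t\frac{\|u\|_2\|\vartheta\|_2+\|v\|_2\|\bar\theta\|_2}{(t-s)^{1/2}}\,ds.
$$
The first term tends to zero, because $\vartheta(T_0)$ is integrable with mean zero. By Corollary \ref{forget} and \eqref{ssbound}, we obtain $L_1\le C|m|(L_2+L_3)$.

Together these give $L_2\le C|m|L_2$. If $m_*$ is small, then $L_1=L_2=L_3=0$, which is \eqref{conv}.
\end{proof}

\subsection{Decay of the energy}

With \eqref{thetahat} in hand, the splitting argument runs as in \cite[Section 3]{DQS}.

\begin{proof}[Proof of Theorem \ref{main}(c)]
The estimate for $\theta$ was proved in Theorem \ref{zero}. That theorem also shows that the bracket in \eqref{zhat} is bounded by $K|\xi|$, so
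\begin{equation}\label{zlow}
|\hat z(\xi,t)|\le K|\xi|^{-1}.
\end{equation}
By part (b) the energy identity holds for $t\ge T_0$. We have $2|\int\theta u_3\,dx|\le\nu\|\nabla u\|_2^2+C\|\theta\|_{6/5}^2$. With \eqref{thetadecay} this gives
$$
\frac d{dt}\|u\|_2^2+\nu\|\nabla u\|_2^2\le Kt^{-3/2}.
$$
Split the frequencies at $\nu|\xi|^2=2/t$ and use \eqref{zlow} inside the ball:
\begin{align*}
\frac d{dt}\big(t^2\|u\|_2^2\big)&\le Ct\int_{\nu|\xi|^2\le2/t}|\hat u|^2d\xi+Kt^{1/2}\\
&\le Ct\|e^{\nu t\Delta}u_0\|_2^2+Kt^{1/2}.
\end{align*}
Integration yields
$$
\|u(t)\|_2^2\le Kt^{-1/2}+Ct^{-2}\int_{T_0}^ts\|e^{\nu s\Delta}u_0\|_2^2\,ds.
$$
The norm $\|e^{\nu s\Delta}u_0\|_2$ tends to zero for all $u_0\in L^2$, and it is $O(s^{-1/4})$ if $u_0\in L^{3/2}$. This finishes the proof of Theorem \ref{main}.
\end{proof}

\begin{Proposition}\label{sharp}
In Theorem \ref{main}(c), let $u_0=0$, $\theta_0\neq0$ and $\int x_3\theta_0\,dx\ge0$. Then
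$$
\liminf_{t\to\infty}t^{1/2}\|u(t)\|_2^2>0,\qquad\liminf_{t\to\infty}t^{5/2}\|\theta(t)\|_2^2>0.
$$
\end{Proposition}

\begin{proof}
Let $a=\int x\theta_0\,dx+\int_0^\infty\!\int u\theta\,dx\,dt\in\R^3$. By \eqref{energy}, $a_3\ge\nu\int_0^\infty\|\nabla u\|_2^2\,dt$. If $a_3=0$, then $u\equiv0$ and $\theta e_3$ is a gradient. This forces $\partial_1\theta=0$, and so $\theta\equiv0$. Hence $a\ne0$.

By \eqref{duh} and dominated convergence, for fixed $\zeta\in\R^3$ and $\tau>0$,
$$
\sqrt t\,\hat\theta(\zeta/\sqrt t,\tau t)\to-i(a\cdot\zeta)e^{-\tau|\zeta|^2}\qquad\text{as }t\to\infty.
$$
Insert this in \eqref{zhat}, using \eqref{thetahat} and $\|u\|_2\to0$. For $\zeta\neq0$ we get
$$
t^{-1/2}\hat u(\zeta/\sqrt t,t)\to-i(a\cdot\zeta)P(\zeta)e_3\int_0^1e^{-(\nu(1-\tau)+\tau)|\zeta|^2}d\tau.
$$
Both limits are nonzero almost everywhere. Plancherel's theorem and Fatou's lemma give the two lower bounds.
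\end{proof}

\begin{Remark}
For $|m|>m_*$ we have proved \eqref{growth} and the existence of a self-similar solution. We do not know whether that solution is unique or attracts other solutions, nor whether Leray solutions become smooth.
\end{Remark}

\section{Growth of velocity in the plane}

In this section $n=2$. By Ladyzhenskaya's inequality $u$ and $\theta$ belong to $L^4(\R^2\times(0,T))$, so both satisfy their energy identities.

\begin{proof}[Proof of Theorem \ref{plane}(a)]
Let $E(t)=1+\sup_{s\le t}\|u(s)\|_2^2$ and $t\ge1$. By \eqref{nash} and \eqref{ubound}, $E(t)\le Kt$. Choose $g$ as in Section \ref{sec:growth}. By \eqref{nash} and \eqref{moment},
$$
\sup_{s\le t}\int|x||g(s)|\,dx\le K(tE(t))^{1/2}.
$$
Let $|\xi|\le\delta(tE(t))^{-1/2}$ and $|\xi_2|\le|\xi|/2$. The contribution of $u\otimes u$ to \eqref{zhat} is at most $|\xi|tE(t)\le K\delta t$. For a small $\delta$ independent of $t$, \eqref{near} and \eqref{zhat} then give $|\hat z(\xi,t)|\ge e^{-\nu}|m|t/8$. Hence
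$$
4E(t)\ge\|z(t)\|_2^2\ge cm^2\delta^2\,t/E(t),
$$
which proves the claim.
\end{proof}

For part (b) we reverse the roles of the two equations: a bound on $u$ forces $\theta$ to decay.

\begin{proof}[Proof of Theorem \ref{plane}(b)]
Assume $\|u(t)\|_2\le K$ for all $t$.

\emph{Step 1: a weighted estimate.} The bounded weight $\omega=\la x\ra^3/(1+\e\la x\ra^3)$ satisfies $|\nabla\omega|\le3\omega$. By Ladyzhenskaya's inequality,
\begin{align*}
\frac d{dt}\|\omega\theta\|_2^2+2\|\omega\nabla\theta\|_2^2&\le12\|\omega\theta\|_2\|\omega\nabla\theta\|_2+6K\|\omega\theta\|_4^2\\
&\le\|\omega\nabla\theta\|_2^2+C(1+K^2)\|\omega\theta\|_2^2.
\end{align*}
Letting $\e\to0$ shows that $\la x\ra^3\theta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for all $T$.

For $t\ge1$ set $y=x/\sqrt t$, $\tau=\log t$, $u=t^{-1/2}V(y,\tau)$ and $\theta=t^{-3/2}\Phi(y,\tau)$. Then $\|V\|_2\le K$, and
\begin{gather}
\Phi_\tau=\Delta\Phi+\tfrac12y\cdot\nabla\Phi+\tfrac32\Phi-\nabla\cdot(V\Phi),\label{Phi}\\
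\partial_1\Phi=\operatorname{curl}\big(V_\tau-\nu\Delta V-\tfrac12y\cdot\nabla V-\tfrac12V+\nabla\cdot(V\otimes V)\big).\label{curl}
\end{gather}
Put $N=\|\la y\ra^3\Phi\|_2$, $D=\|\la y\ra^3\nabla\Phi\|_2$ and $J=\|\la y\ra^{5/2}\Phi\|_2$. We have $N^2=\int W\theta^2dx$ with $W=t^2(1+|x|^2/t)^3$, and
$$
\frac d{dt}\int W\theta^2dx+2\int W|\nabla\theta|^2dx=\int(W_t+\Delta W+u\cdot\nabla W)\theta^2dx.
$$
Here $tW_t=-W+3W\la y\ra^{-2}$, $t|\Delta W|\le CW\la y\ra^{-2}$ and $\sqrt t|\nabla W|\le6W\la y\ra^{-1}$. Thus
\begin{align*}
\frac d{d\tau}N^2+N^2+2D^2&\le CJ^2+6K\|\la y\ra^{5/2}\Phi\|_4^2\\
&\le CJ^2+CKJ(D+J)\le D^2+C(1+K^2)J^2.
\end{align*}
Moreover $J^2\le R^{-1}N^2+\la R\ra^5\|\Phi\|_{L^2(B_R)}^2$. Fixing $R$ large, we obtain
\begin{equation}\label{weighted}
\frac d{d\tau}N^2+\frac12N^2+D^2\le K_1\|\Phi\|_{L^2(B_R)}^2.
\end{equation}

\emph{Step 2: a compactness argument.} Let $\tau_j\to\infty$ and $N_j>0$, with $N\le N_j$ on $[\tau_j-1,\tau_j]$. Write $V_j=V(\cdot,\tau_j+\cdot)$. Suppose that $V_j/N_j$ and $V_j\otimes V_j/N_j$ tend to zero in distributions on $\R^2\times(-1,0)$. We claim that
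\begin{equation}\label{step}
N(\tau_j)^2\le e^{-1/2}N(\tau_j-1)^2+o(N_j^2).
\end{equation}
By \eqref{weighted}, the functions $\Phi_j=\Phi(\cdot,\tau_j+\cdot)/N_j$ are bounded in $L^\infty(-1,0;L^2)\cap L^2(-1,0;H^1)$. By \eqref{Phi}, their time derivatives are bounded in $L^2(-1,0;H^{-3}_{loc})$. The Aubin--Lions lemma makes them precompact in $L^2(B_r\times(-1,0))$ for every $r$. Any limit belongs to $L^2(\R^2\times(-1,0))$, and by \eqref{curl} it does not depend on $y_1$. It is therefore zero. Hence $\Phi_j\to0$ in $L^2(B_R\times(-1,0))$, and \eqref{step} follows by integrating \eqref{weighted}.

\emph{Step 3: $N$ tends to zero.} If $N$ were unbounded, we could choose $\tau_j$ with $N_j=N(\tau_j)=\max_{[0,\tau_j]}N\to\infty$. Step 2 would apply, because $\|V\|_2\le K$, and would give $1\le e^{-1/2}$. So $N$ is bounded. Since
\begin{equation}\label{first}
\int(\sqrt t+|x|)|\theta(t)|\,dx=\int(1+|y|)|\Phi|\,dy\le CN,
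\end{equation}
we conclude that $m=0$ and that $\int|x||\theta|\,dx$ is bounded.

The temperature equation gives $\frac d{dt}\int x_2\theta\,dx=\int\theta u_2\,dx$. Thus the sum of the kinetic and potential energies satisfies
\begin{equation}\label{H}
\frac d{dt}\Big(\frac12\|u\|_2^2-\int x_2\theta\,dx\Big)=-\nu\|\nabla u\|_2^2.
\end{equation}
It follows that $\int_0^\infty\|\nabla V\|_2^2\,d\tau=\int_1^\infty\|\nabla u\|_2^2\,dt$ is finite. By Ladyzhenskaya's inequality, $V_j\to0$ in $L^4(\R^2\times(-1,0))$ for every sequence $\tau_j\to\infty$. Apply Step 2 with $N_j=1+\sup N$, along a sequence with $N(\tau_j)\to\ell=\limsup N$. We get $\ell^2\le e^{-1/2}\ell^2$, so $N\to0$.

\emph{Step 4: the velocity tends to zero.} By \eqref{first}, $\int x_2\theta\,dx\to0$. So by \eqref{H}, $\|u(t)\|_2$ has a limit. Since $m=0$ and the first moment is bounded, $|\hat\theta|\le K|\xi|$. Then \eqref{zhat} gives $|\hat z|\le K|\xi|t$. Splitting the frequencies at $|\xi|=\delta/\sqrt t$, we find
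$$
\|u(t)\|_2\le\delta^{-1}\sqrt t\,\|\nabla u(t)\|_2+\|e^{\nu t\Delta}u_0\|_2+K\delta^2.
$$
The total dissipation is finite, so $\sqrt t\,\|\nabla u(t)\|_2\to0$ along a sequence of times. The limit of $\|u(t)\|_2$ is thus at most $K\delta^2$ for every $\delta>0$, and hence is zero. Integrating \eqref{H} gives \eqref{balance}.

Finally, if $\int x_2\theta_0\,dx\ge\frac12\|u_0\|_2^2$, then \eqref{balance} forces $u\equiv0$. In that case $\partial_1\theta=0$, so $\theta\equiv0$ and the data vanish.
\end{proof}

\begin{Remark}
The balance \eqref{H} is classical. In the absence of thermal diffusion it is used in \cite{KPY} to prove growth of Sobolev norms. When $m=0$ our argument gives no rate for the growth of the energy.
\end{Remark}

\appendix

\section{Existence of self-similar solutions in $\R^3$}

We prove Theorem \ref{exist} in three steps. We solve the profile equations on a ball, let the radius tend to infinity, and then check the regularity. The energy estimate for $U$ is the one used for the Navier--Stokes equations in \cite{BT}. Nash's inequality supplies a bound on $\Theta$ that does not involve $U$.

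For $m=0$ take $U=\Theta=0$. The reflection in $x_3$, combined with $\theta\mapsto-\theta$, reduces the remaining cases to $m>0$. The pair \eqref{ss} solves \eqref{B} if $\nabla\cdot U=0$ and
\begin{equation}\label{profile}
\begin{split}
-\nu\Delta U-\tfrac12y\cdot\nabla U-\tfrac12U+U\cdot\nabla U+\nabla Q&=\Theta e_3,\\
\nabla\cdot\big(\nabla\Theta+(\tfrac12y-U)\Theta\big)&=0.
\end{split}
\end{equation}

\emph{Step 1.} Let $B=B_R$ with $R\ge1$. In this step all norms are taken on $B$. The Gagliardo--Nirenberg inequality on the unit ball and scaling give
$$
\|\varphi\|_2\le C\|\nabla\varphi\|_2^{3/5}\|\varphi\|_1^{2/5}+CR^{-3/2}\|\varphi\|_1.
$$
So there is an absolute constant $\Lambda$ such that
\begin{equation}\label{ball}
2\|\varphi\|_2^2\le\|\nabla\varphi\|_2^2+\Lambda^2\|\varphi\|_1^2,\qquad\varphi\in H^1(B).
\end{equation}
Let $\mathcal V$ be the space of divergence free fields in $H_0^1(B)$. Let $\mathcal K$ be the set of $(W,\Psi)\in\mathcal V\times H^1(B)$ such that
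\begin{gather*}
\|W\|_{H^1}\le\Lambda m/\min(\nu,\tfrac14),\qquad\Psi\ge0,\qquad\int_B\Psi\,dy=m,\\
\|\Psi\|_2\le\Lambda m,\qquad\|\nabla\Psi\|_2\le\Lambda m.
\end{gather*}
This set is convex and compact in $L^4\times L^2$. By \eqref{ball} it contains $(0,m/|B|)$.

Given $(W,\Psi)\in\mathcal K$, define $(U,\Theta)\in\mathcal V\times H^1(B)$ by
\begin{align}
\int_B\Big(\nu\nabla U:\nabla\psi+\big((W-\tfrac12y)\cdot\nabla U-\tfrac12U\big)\cdot\psi\Big)dy&=\int_B\Psi\psi_3\,dy,\label{AU}\\
\int_B\Big(\big(\nabla\Theta+(\tfrac12y-W)\Theta\big)\cdot\nabla\varphi+\Theta\varphi\Big)dy&=\int_B\Psi\varphi\,dy,\label{AT}
\end{align}
for all $\psi\in\mathcal V$ and $\varphi\in H^1(B)$. For $\psi=U$ and $\varphi=\Theta$, the left sides equal
$$
\nu\|\nabla U\|_2^2+\frac14\|U\|_2^2\qquad\text{and}\qquad\|\nabla\Theta\|_2^2+\frac14\|\Theta\|_2^2+\frac R4\int_{\partial B}\Theta^2.
$$
The Lax--Milgram lemma therefore gives a unique solution, and $U$ obeys the bound required in $\mathcal K$.

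Testing \eqref{AT} with the negative part of $\Theta$ shows that $\Theta\ge0$. Testing with $1$ shows that $\int_B\Theta\,dy=m$. Testing with $\Theta$ gives $\|\nabla\Theta\|_2^2\le\Lambda m\|\Theta\|_2$, so by \eqref{ball},
$$
2\|\Theta\|_2^2\le\Lambda m\|\Theta\|_2+\Lambda^2m^2.
$$
Hence $\|\Theta\|_2\le\Lambda m$ and $\|\nabla\Theta\|_2\le\Lambda m$, and $(U,\Theta)\in\mathcal K$.

One can pass to the limit in \eqref{AU} and \eqref{AT} along convergent sequences in $\mathcal K$. By uniqueness and compactness, the map $(W,\Psi)\mapsto(U,\Theta)$ is therefore continuous. Schauder's theorem gives a fixed point $(U_R,\Theta_R)$. At a fixed point the terms $\Theta\varphi$ and $\Psi\varphi$ in \eqref{AT} cancel, so $(U_R,\Theta_R)$ solves \eqref{profile} in $B_R$.

\emph{Step 2.} Take $\varphi=\la y\ra$ in \eqref{AT} and integrate the gradient term by parts. The boundary term has a favorable sign because $\Theta_R\ge0$, and $\Delta\la y\ra\le3$. Thus
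\begin{equation}\label{tight}
\frac12\int_{B_R}\frac{|y|^2}{\la y\ra}\Theta_R\,dy\le3m+\|U_R\|_2\|\Theta_R\|_2\le3m+Cm^2.
\end{equation}
Along a sequence $R\to\infty$, the fixed points converge weakly in $H^1_{loc}$ and strongly in $L^4_{loc}$. The limit $(U,\Theta)$ solves \eqref{profile} in $\R^3$, has $\Theta\ge0$, and satisfies the $H^1$ bounds in \eqref{ssbound}. By \eqref{tight} no mass escapes to infinity, so $\int\Theta\,dy=m$.

\emph{Step 3.} Interior regularity for the Stokes and Laplace equations shows that $U$ and $\Theta$ are smooth. For $t\ge1$ the function $\bar\theta$ solves \eqref{lin} with $b=\bar u$, in the class of Lemma \ref{linear}. Taking $s=1$, $t=2$ and $p=\infty$ in \eqref{nash} gives $\|\Theta\|_\infty\le Cm$. Theorem \ref{exist} is proved. \qed

\end{document}
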